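# A short proof of effective finite generation for $[\mathrm{IA}_n,\mathrm{IA}_n]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ershov and Franz gave an explicit finite generating set for $[\mathrm{IA}_n,\mathrm{IA}_n]$, $n\ge 8$, with exponents less than $5\cdot10^{12}$. We give a short elementary proof whose only input is Magnus's generating set for $\mathrm{IA}_n$. It works for $n\ge5$ and gives the bound $4000$. The same reduction gives their genus-independent bound for the Johnson kernel.

## 1. Introduction

Write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and compose automorphisms as functions. Let $F_n$ be free on $x_1,\dots,x_n$, and let $\mathrm{IA}_n$ be the kernel of $\mathrm{Aut}(F_n)\to\mathrm{GL}_n(\mathbb Z)$. Magnus [Ma] proved that $\mathrm{IA}_n$ is generated by
$$K_{ij}\colon x_i\mapsto x_j^{-1}x_ix_j,\qquad K_{ijk}\colon x_i\mapsto x_i[x_j,x_k],$$
where $i,j,k$ are distinct and all other basis elements are fixed. Since $K_{ikj}=K_{ijk}^{-1}$, one may take $j<k$. This leaves $N=n\binom n2$ *Magnus generators*.

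**Theorem A.** *Let $n\ge5$, and let $s_1,\dots,s_N$ be the Magnus generators in any order. Then $[\mathrm{IA}_n,\mathrm{IA}_n]$ is generated by the elements*
$$[s_i,s_j]^{s_i^{a_i}s_{i+1}^{a_{i+1}}\cdots s_N^{a_N}},\qquad 1\le i<j\le N,\quad |a_m|<4000\ \text{ for all } m.$$
*In particular, it is generated by at most $\binom N2 8000^N$ elements.*

### Previous results

Ershov and He [EH] proved that $[\mathrm{IA}_n,\mathrm{IA}_n]$ is finitely generated for $n\ge4$, and that the Johnson kernel is finitely generated in genus at least $12$. Church, Ershov and Putman [CEP] lowered the genus to $4$. These proofs use the Bieri–Neumann–Strebel criterion [BNS] and give no generators.

The best effective result I know is that of Ershov and Franz [EF, Theorem 1.1], who also report similar unpublished work of Church and Putman. It is Theorem A with $n\ge8$ and $|a_m|<5\cdot10^{12}$. Their proof makes the BNS criterion effective. For every real character they construct an automorphism that puts it in good position. They then build words that are non-negative for that character, and use these to push paths in the Cayley graph down a Euclidean height function.

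### What is new

Our proof uses no characters, no BNS theory and no path pushing. A word in the generators traces a path in the abelianization $\mathbb Z^N$. For generators $s,t$, the obvious word for $t^{-r}st^r$ travels a distance about $|r|$. We show that another word for this element stays within a fixed distance of the origin, whatever $r$ is (Section 4). This follows from a few identities in $\mathrm{IA}_n$. Theorem A then follows by induction on $\sum|a_m|$ (Proposition 1).

Sections 2–4 contain the whole proof of Theorem A. Section 5 applies Proposition 1 to the companion results of [EF] on mapping class groups. That section, like [EF], quotes finite generation in small genus.

### Borrowed ideas

The generators in Theorem A, with unbounded exponents, are Tomaszewski's [T]. Proving finite generation by controlling conjugation by one cyclic subgroup at a time goes back to Milnor [Mi]. Gaifullin [G] studies such conjugates in the abelianized Johnson kernel. Our repeated use of Lemma 2 is analogous to the criterion [EH, Proposition 2.4(b)]. Formulas like those in Lemma 4 go back to Magnus; see also [DP, Appendix A].

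## 2. Width

Let $G$ be a group and $\theta\colon G\to\mathbb Z^N$ a homomorphism with kernel $K$. Suppose $G$ has a finite generating set $S=\{s_1,\dots,s_N\}\cup X$, where $\theta(s_m)=e_m$ is the $m$th basis vector and $X\subset K$. For Theorem A the set $X$ will be empty.

Call the elements of $S^{\pm1}$ *letters*. Write $\ell(g)$ for word length and $\|\cdot\|$ for the $\ell^1$-norm on $\mathbb Z^N$. The *width* of a word is the maximum of $\|\theta(p)\|$ over its prefixes $p$. Let $w(g)$ be the least width of a word representing $g$. Then
$$w(g)\le\ell(g),\qquad w(gh)\le\max\{w(g),\ \|\theta(g)\|+w(h)\}\le w(g)+w(h).$$
Words representing elements of $K$ trace closed paths, so
$$H_d=\{g\in K: w(g)\le d\}$$
is a subgroup. If $s$ is a letter, all elements of $H_d\,s\,H_d$ and of $s^{-1}H_d\,s$ have width at most $d+1$.

For $t\in G$ define the possibly infinite quantities
$$w_t(g)=\sup_{r\in\mathbb Z}w(g^{t^r}),\qquad \delta(t)=\max_{s\in S^{\pm1}}w_t(s).$$
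Conjugation does not change $\theta$. So, conjugating a word letter by letter, we get:

> **(W)** If $g$ is represented by a word of width at most $k$ whose letters $s$ all satisfy $w_t(s)\le d$, then $w_t(g)\le k+d$. In particular, $w_t(g)\le w(g)+\delta(t)$.

We also use the identities
$$[yz,s]=[y,s]^z[z,s],\qquad [y^{-1},s]=\big([y,s]^{-1}\big)^{y^{-1}}.\tag{1}$$

For $a\in\mathbb Z^N$ put $\mathbf s^a=s_1^{a_1}\cdots s_N^{a_N}$. Call $c^{\mathbf s^a}$ a *standard element* if either $c\in X$, or $c=[s_i,s_j]$ with $i<j$ and $a_1=\dots=a_{i-1}=0$.

**Proposition 1.** *If $D$ is an integer and $\delta(s_m)\le D$ for all $m$, then $K$ is generated by the standard elements with $|a_m|\le D+2$ for all $m$.*

*Proof.* Let $T_k$ be the subgroup generated by the standard elements with $\|a\|\le k$. We first show, by Schreier rewriting, that $H_k\subset T_k$.

Let $g=y_1\cdots y_l\in K$ be a word of width at most $k$. Put $u_p=\mathbf s^{a}$ with $a=-\theta(y_1\cdots y_p)$. Then $u_0=u_l=1$, so $g=\prod_{p=1}^l u_{p-1}^{-1}y_pu_p$. Up to inversion, each factor has the form
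$$x^{\mathbf s^a}\ \ (x\in X)\qquad\text{or}\qquad(\mathbf s^{a+e_j})^{-1}s_j\,\mathbf s^a,\qquad\text{with }\|a\|\le k.$$
The first is standard. The second equals $[s_j,u]^v$, where $\mathbf s^a=uv$ and $u=s_1^{a_1}\cdots s_{j-1}^{a_{j-1}}$. By (1), it is a product of elements $([s_i,s_j]^{\pm1})^z$, where $i<j$ and $z$ is a suffix of the word $\mathbf s^a$ involving only $s_i,\dots,s_N$. Hence $H_k\subset T_k$, and so $K=\bigcup_k T_k$.

Now let $c^{\mathbf s^a}$ be standard, with $\|a\|=k$ and $|a_m|>D+2$ for some $m$. We have $w(c)\le2$. Conjugation by $s_m^{a_m}$ increases width by at most $D$, by (W). Conjugation by each of the other $k-|a_m|$ letters increases it by at most $1$. Thus
$$w(c^{\mathbf s^a})\le 2+D+k-|a_m|\le k-1,$$
so $c^{\mathbf s^a}\in T_{k-1}$. Induction on $k$ finishes the proof. ∎

The next two lemmas are our tools for bounding $\delta$.

**Lemma 2.** *Let $s$ be a letter. If $tst^{-1}=gsh$ with $g,h\in K$ and $w_t(g),w_t(h)\le d$, then $w_t(s^{\pm1})\le d+1$.*

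*Proof.* The subgroup $P$ generated by all $g^{t^r}$ and $h^{t^r}$ lies in $H_d$ and is normalized by $t$. The hypothesis gives $t(PsP)t^{-1}=PsP$. So $(s^{\pm1})^{t^r}\in Ps^{\pm1}P$ for all $r\in\mathbb Z$. ∎

Every $u\in G$ with $\theta(u)=\theta(t)$ supplies a factorization with outer factors in $K$:
$$tst^{-1}=(tu^{-1})\,s\,(u^st^{-1}).\tag{2}$$

**Lemma 3.** *For $g,h\in G$ we have $\delta(gh)\le\delta(g)+\delta(h)+2\ell(h)+1$.*

*Proof.* Put $d=\delta(g)+\delta(h)+2\ell(h)$, and define $c_r\in K$ by $(gh)^r=g^rh^rc_r$. Multiplying on the left by $gh$ gives
$$c_{r+1}=\big(h^{-1}h^{g^rh^r}\big)\,c_r .$$
By (W), the factor in parentheses lies in $H_d$. Since $c_0=1$, we get $c_r\in H_d$ for all $r\in\mathbb Z$. For a letter $s$ we have $w(s^{g^rh^r})\le\delta(g)+\delta(h)$. Hence $s^{(gh)^r}=c_r^{-1}s^{g^rh^r}c_r$ has width at most $d+1$. ∎

## 3. Identities in $\mathrm{IA}_n$

In Sections 3 and 4, $G=\mathrm{IA}_n$ with $n\ge5$, and $S$ is the set of Magnus generators. The homomorphism $G\to\mathrm{Hom}(\mathbb Z^n,\wedge^2\mathbb Z^n)$ induced by $g\mapsto(x\mapsto x^{-1}g(x))$ sends $S$ to a basis. So $G^{\rm ab}$ is free abelian on $S$, and Section 2 applies with $K=[G,G]$ and $X=\varnothing$.

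We say that $K_{ij}^{\pm1}$ and $K_{ijk}^{\pm1}$ *move* $x_i$. The former *use* $x_j$, and the latter use $x_j$ and $x_k$. Let $S_i$ be the set of letters that move $x_i$. We put $K_{ijj}=1$.

Let $A_i=\langle x_j:j\ne i\rangle$. For $u\in A_i$ define automorphisms fixing $A_i$ pointwise by
$$L_i(u)\colon x_i\mapsto u^{-1}x_i,\qquad R_i(u)\colon x_i\mapsto x_iu,\qquad C_i(u)=L_i(u)R_i(u).$$
The maps $L_i,R_i,C_i$ are homomorphisms, and the images of $L_i$ and $R_i$ commute. We have
$$K_{ij}=C_i(x_j),\qquad K_{ijk}=R_i([x_j,x_k]),\qquad R_i(v)^{C_i(u)}=R_i(v^u).$$
We need two further facts.

> **(F1)** If $\alpha\in\mathrm{Aut}(F_n)$ fixes $x_i$ and $\alpha(A_i)=A_i$, then $\alpha R_i(u)\alpha^{-1}=R_i(\alpha(u))$. The same holds for $L_i$ and $C_i$.
>
> **(F2)** If $u\in A_i$ has length $m$ and $k\neq i$, then $C_i(u)$ is a product of $m$ letters of $S_i$, and $R_i([u,x_k])$ is a product of at most $3m$ letters of $S_i$.

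Only the last assertion needs a reason. The map $u\mapsto C_i(u)R_i([u,x_k])=L_i(u)R_i(u^{x_k})$ is a homomorphism, and it sends $x_j$ to $K_{ij}K_{ijk}$.

We use one change of basis. Given indices $a\ne b$, let $\varphi\in\mathrm{Aut}(F_n)$ send $x_a$ to
$$y=x_a^{-1}x_b$$
and fix the other basis elements. Note that $\varphi^2=K_{ab}$. Write $g'=\varphi g\varphi^{-1}$. Thus $g'$ is given by the same formula as $g$, in the basis with $y$ in place of $x_a$.

**Lemma 4.** *For every letter $s$, the element $s'$ is a product of at most $8$ letters. If $s\in S_b$, these can be taken from $S_a\cup S_b$.*

*Proof.* A generator that moves neither $x_a$ nor $x_b$, and does not use $x_a$, is unchanged. Up to inversion, the others are listed below, where $i\notin\{a,b\}$ and $j,k\ne a$:
$$K_{ia}'=C_i(y),\qquad K_{iak}'=R_i([y,x_k]),\tag{3}$$
$$K_{ak}'=K_{ab}K_{ak}K_{akb}K_{ab}^{-1},\qquad K_{ajk}'=K_{ab}[K_{aj},K_{ak}]K_{ajk}^{-1}K_{ab}^{-1},\tag{4}$$
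$$K_{bk}'=(K_{abk}')^{-1}K_{bk},\qquad K_{bjk}'=(K_{ajk}')^{-1}K_{bjk},\tag{5}$$
$$K_{ba}'=K_{ab}K_{ba}^{-1},\qquad K_{bak}'=K_{ba}K_{bk}K_{bka}K_{ba}^{-1}(K_{ak}')^{-1}.\tag{6}$$
These formulas and (F2) give the lemma. To verify them, put $v=[x_j,x_k]$.

- Line (3) is (F1).
- The right sides of (4) are $L_a(x_bx_kx_b^{-1})R_a(x_k)$ and $L_a(x_bvx_b^{-1})$. They send $y$ to $y^{x_k}$ and $yv$, respectively.
- For (5), the product $K'_{ajk}K'_{bjk}$ sends $y\mapsto yv$ and $x_b\mapsto x_bv$. It therefore fixes $x_a=x_by^{-1}$ and equals $K_{bjk}$. The first formula is the same computation with $v=[x_b,x_k]$.
- In (6), both $K'_{ba}$ and $K_{ab}K_{ba}^{-1}$ act on $\langle x_a,x_b\rangle$ by $x\mapsto x^y$. Both $K'_{bak}K'_{ak}$ and $K_{ba}K_{bk}K_{bka}K_{ba}^{-1}$ send $y\mapsto y^{x_k}$ and $x_b\mapsto x_ay^{x_k}$. ∎

## 4. Proof of Theorem A

**Proposition 5.** $\delta(K_{ijk})\le167$.

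*Proof.* Permuting the basis of $F_n$ permutes the letters and preserves width. So we may take $t=K_{123}=R_1(c)$, where $c=[x_2,x_3]$. We bound $w_t(s^{\pm1})$ for the generators $s$ in three steps, each an application of Lemma 2.

**Step 1: $s$ does not use $x_1$.** Put $u=L_1(c)^{-1}=[K_{12},K_{13}]^{-1}t$, so that $\theta(u)=\theta(t)$.

The letter $s$ normalizes $L_1(A_1)$, because either it lies in $L_1(A_1)R_1(A_1)$ or (F1) applies. Hence $u$ and $u^s$ lie in $L_1(A_1)$ and commute with $t$. The outer factors in (2) therefore commute with $t$, and they have length at most $8$. So $w_t(s^{\pm1})\le9$.

**Step 2: $s=K_{i1}$ or $K_{i1k}$, with $i\ge4$.** By (F1) and (1),
$$tK_{i1}t^{-1}=C_i(x_1c)=K_{i1}\cdot C_i(c),$$
$$tK_{i1k}t^{-1}=R_i([x_1c,x_k])=C_i(c)^{-1}\cdot K_{i1k}\cdot C_i(c)R_i([c,x_k]).$$
The elements $C_i(c)=[K_{i2},K_{i3}]$ and $R_i([c,x_k])=[K_{i23},K_{ik}]$ lie in $K$, and they commute with $t$ by (F1). Again $w_t(s^{\pm1})\le9$.

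Call the letters treated so far *easy*. They include all of $S_i$ for $i\ne2,3$.

**Step 3: $s$ moves $x_2$ or $x_3$ and uses $x_1$.** Exchanging $x_2$ and $x_3$ inverts $t$ and so does not change $w_t$. We may therefore assume that $s=K_{21}$ or $s=K_{21k}$.

Since $n\ge5$, there is an index $a\ge4$ such that $s$ does not use $x_a$. Take the change of basis with this $a$ and with $b=1$. Let $\sigma=K_{2a}$ or $\sigma=K_{2ak}$, respectively. By (3) and (1), we have $\sigma'=fs$, where
$$f=K_{2a}^{-1}\qquad\text{or}\qquad f=K_{21}^{-1}K_{2a}K_{2ak}^{-1}K_{2a}^{-1}K_{21},$$
respectively. Put
$$u=(t')^{f}\,K_{a23}^{-1}.$$
By (4) and (5), $\theta(t')=\theta(t)+\theta(K_{a23})$, so $\theta(u)=\theta(t)$. Since $fs=\sigma'$, we have
$$u^s=(t^\sigma)'\,(K_{a23}^{\,s})^{-1}.$$
By (F1),
$$t^\sigma=R_1\big([\sigma^{-1}(x_2),x_3]\big),\qquad K_{a23}^{\,s}=R_a\big([s^{-1}(x_2),x_3]\big).$$
The words $\sigma^{-1}(x_2)$ and $s^{-1}(x_2)$ have length at most $5$. By (F2) and Lemma 4, $u^st^{-1}$ is a product of at most $8\cdot15+15+1=136$ letters from $S_1\cup S_a$. These letters are easy, so (W) gives $w_t(u^st^{-1})\le145$.

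The other outer factor in (2), $tu^{-1}$, is a product of at most $20$ letters.

- If $s=K_{21}$, these are all easy. Lemma 2 gives $w_t(K_{21}^{\pm1})\le146$.
- If $s=K_{21k}$, each is easy or is $K_{21}^{\pm1}$. So $w_t(tu^{-1})\le20+146$, and Lemma 2 gives $w_t(s^{\pm1})\le167$. ∎

**Proposition 6.** $\delta(K_{ij})\le3611$.

*Proof.* We first show that
$$\delta(K_{ak}^{-1}K_{bk})\le1802\qquad\text{for all }a,b\ne k.\tag{7}$$
This is trivial if $a=b$, so let $a\ne b$ and use the corresponding change of basis.

By Lemma 4, the automorphism $g\mapsto g'$ induces a linear map of $\mathbb Z^N$ of norm at most $8$. Substituting letter by letter gives $w(g')\le8w(g)+8$. Since $\varphi^2=K_{ab}$, every letter $s$ equals $g'$ for $g=(s')^{K_{ab}}$, and $\ell(g)\le10$. For $\tau=K_{bak}$ we have $s^{(\tau')^r}=(g^{\tau^r})'$. So Proposition 5 and (W) give
$$\delta(K'_{bak})\le8(10+167)+8=1424.$$

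Applying $\theta$ to (4) and (6) shows that
$$K_{ak}^{-1}K_{bk}=K'_{bak}\,K_{bak}\,K_{akb}\,h\qquad\text{with }h\in K.$$
Here $\ell(h)\le12$, so all powers of $h$ lie in $H_{12}$ and $\delta(h)\le13$. Three applications of Lemma 3 give the bound $1424+170+170+38=1802$. This proves (7).

Now let $t=K_{bk}$ and let $s$ be a letter. Since $n\ge5$, there is an index $a\ne k$ such that $s$ neither moves nor uses $x_a$. Put $z=K_{ak}$ and $v=z^{-1}t$. The elements $z$ and $t$ commute, so $t^r=z^rv^r$.

Suppose $s$ does not move $x_k$. Then it commutes with $z$ by (F1), so $w_t(s)=w_v(s)\le1802$. This conclusion holds for every $b\ne k$.

Suppose $s$ moves $x_k$. Then $zsz^{-1}=s\,(z^sz^{-1})$, and by (F1)
$$z^sz^{-1}=C_a\big(s^{-1}(x_k)\,x_k^{-1}\big).$$
This element of $K$ is a product of at most $6$ letters, none of which moves $x_k$. The previous case, with $z$ in the role of $t$, and (W) give $w_z(z^sz^{-1})\le1808$. By Lemma 2, $w_z(s)\le1809$. Finally, (W) and (7) give
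$$w_t(s)\le w_z(s)+\delta(v)\le3611.\qquad∎$$

By Propositions 5 and 6, Proposition 1 applies with $D=3611$. **This proves Theorem A.** ∎

## 5. The Johnson kernel

Let $\Sigma_n$ be the compact oriented surface of genus $n$ with one boundary component. Let $\mathcal I_n$ be its Torelli group. Let $\mathcal K_n$ be its Johnson kernel, the group generated by Dehn twists about separating curves. In this section $N=\binom{2n}3$ and $M=\binom{2n}2+2n+1$.

**Theorem B** (compare [EF, Theorems 1.2 and 1.3]). *There are absolute constants $R,C$ with the following property. For $n\ge4$, the group $\mathcal I_n$ has a generating set $\{s_1,\dots,s_N\}\sqcup\{t_1,\dots,t_M\}\sqcup Y$ of size $42\binom n3$. The $s_i$ project to a basis of $\mathcal I_n/\mathcal K_n$, the $t_j$ lie in $\mathcal K_n$ and project to a basis of $\mathcal K_n/[\mathcal I_n,\mathcal I_n]$, and $Y\subset[\mathcal I_n,\mathcal I_n]$. Moreover, with $|a_m|\le R$ and $\varepsilon_m\in\{0,1\}$ throughout:*

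1. *$\mathcal K_n$ is generated by the elements $[s_i,s_j]^{s_i^{a_i}\cdots s_N^{a_N}}$ with $i<j$, and $x^{\mathbf s^a}$ with $x\in\{t_1,\dots,t_M\}\cup Y$.*
2. *Let $Z$ consist of the elements $[s_i,s_j]^{s_i^{a_i}\cdots s_N^{a_N}}$ with $i<j$, all $[s_i,t_j]^{s_i^{a_i}\cdots s_N^{a_N}}$, and $y^{\mathbf s^a}$ with $y\in Y$. Then $[\mathcal I_n,\mathcal I_n]$ is generated by the elements $[t_i,t_j]^{t_i^{\varepsilon_i}\cdots t_M^{\varepsilon_M}}$ with $i<j$, and $z^{t_1^{\varepsilon_1}\cdots t_M^{\varepsilon_M}}$ with $z\in Z\cup\{t_1^2,\dots,t_M^2\}$.*
3. *$\mathcal K_n$ is generated by the twists about separating simple loops of length at most $C^{n^3}$ in the standard basis of $\pi_1(\Sigma_n)$.*

Part 2 differs from [EF, Theorem 1.2(3)] in one respect: their list omits the conjugates of the squares $t_j^2$. The Reidemeister–Schreier process that they invoke does produce these elements. I do not see how to discard them, so I keep them.

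View $\Sigma_n$ as a disc with $n$ handles (pairs of interlocked bands) attached in order. For $J\subset\{1,\dots,n\}$ with $|J|=k$, the disc and the handles in $J$ form a copy of $\Sigma_k$, with the handles in the same order. Extension by the identity gives $\iota_J\colon\mathcal I_k\to\mathcal I_n$. A composite of such maps is again such a map.

We quote three results, all of which are also used in [EF].

- **Johnson [J].** For $n\ge3$ there is a surjection $\theta\colon\mathcal I_n\to\wedge^3H_1(\Sigma_n)\cong\mathbb Z^N$ with kernel $\mathcal K_n$, natural with respect to the $\iota_J$. Also $\mathcal K_n/[\mathcal I_n,\mathcal I_n]\cong\mathbb F_2^M$, and $\mathcal I_3$ is generated by $42$ elements.
- **Church–Putman [CP, Proposition 4.5].** For $n\geq3$, the group $\mathcal I_n$ is generated by the subgroups $\iota_J(\mathcal I_3)$ with $|J|=3$.
- **Church–Ershov–Putman [CEP, Theorem A].** The groups $\mathcal K_4,\mathcal K_5,\mathcal K_6$ are finitely generated.

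Ershov and Franz quote finite generation in genus $4$ to $7$, and use their effective BNS argument to get a uniform $R$ for $n\ge8$. We show that uniformity already follows from the small cases. As in [EF], the value of $R$ is not computed.

*Proof of Theorem B.* Give $\wedge^3H_1(\Sigma_n)$ the basis of increasing wedges of standard basis vectors. Each $\iota_J$ induces an injection of these bases.

Using Nielsen moves, choose a $42$-element generating set $U_3$ of $\mathcal I_3$ whose image under $\theta$ consists of the basis and $0$. Then $U_n=\bigcup_{|J|=3}\iota_J(U_3)$ generates $\mathcal I_n$, its image consists of the basis and $0$, and $\iota_J(U_k)\subset U_n$.

Choose $s_m\in U_n$ with $\theta(s_m)=e_m$. Write every other $u\in U_n$ as $x$ or $s_mx$ with $x\in\mathcal K_n$, and let $X$ be the set of these elements $x$. We are now in the setting of Section 2. This substitution turns a word in $U_n$ into a word in $S$ of the same width.

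*Part 1.* By finite generation, there is an absolute constant $d$ such that, for $k=4,5,6$, every element of $\mathcal K_k$ is a word in $U_k$ of width at most $d$. Take $k=\min(n,6)$. Then $\iota_J(\mathcal K_k)\subset H_d$ whenever $|J|=k$.

Any two elements $u,t\in U_n^{\pm1}$ lie in a common $\iota_J(\mathcal I_k)$. Hence $u^{t^r}=u[u,t^r]\in uH_d$, and $w_t(u)\le d+1$. Every letter is a product of at most two such elements $u$, so $\delta(s_m)\le2d+2$. By Proposition 1, $\mathcal K_n$ is generated by the standard elements with $|a_m|\le R:=2d+4$.

The set $X$ spans $\mathcal K_n/[\mathcal I_n,\mathcal I_n]$, so it contains a basis $t_1,\dots,t_M$. Multiply each other element of $X$ by a product of the $t_j$ so that it lands in $[\mathcal I_n,\mathcal I_n]$, and call the resulting set $Y$. This does not change $\langle X\rangle$. If necessary, add elements of $[\mathcal I_n,\mathcal I_n]$ to $Y$ to make the total size exactly $42\binom n3$. This proves the first assertions and part 1.

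*Part 2.* Since $t_j^{\mathbf s^a}=t_j[\mathbf s^a,t_j]^{-1}$, part 1 and the identities (1) show that $\mathcal K_n=\langle Z,t_1,\dots,t_M\rangle$. Apply Schreier's lemma with the transversal $\mathbf t^\varepsilon=t_1^{\varepsilon_1}\cdots t_M^{\varepsilon_M}$.

An element $z\in Z$ contributes $z^{\mathbf t^\varepsilon}$. For the generator $t_j$, split the word as $\mathbf t^\varepsilon=u\,t_j^{\varepsilon_j}v$. The contribution is $[t_j,u]^v$ if $\varepsilon_j=0$, and $(t_j^2)^v[t_j,u]^{t_jv}$ if $\varepsilon_j=1$. Expanding these commutators by (1) gives the stated list.

*Part 3.* Fix finite sets of separating twists generating $\mathcal K_4,\mathcal K_5,\mathcal K_6$, about loops of length at most $C_1$. In each standard element $c^{\mathbf s^a}$, the element $c$ lies in some $\iota_J(\mathcal K_k)$. So $c$ is a product of powers of separating twists about loops of length at most $C_1$.

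The image of a basis loop under $s_m^{\pm1}$ can be computed in a subsurface with four handles, where $s_m$ comes from the finite set $U_4$. Hence $s_m^{\pm1}$ multiplies lengths by at most an absolute constant $C_2$. Conjugating by $\mathbf s^a$ therefore gives twists about loops of length at most $C_1C_2^{RN}\le C^{n^3}$, for a suitable absolute constant $C$. ∎
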